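\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Chirality of a frustrated spin triangle coupled with $e_g$ vibrations\\
- Law of the regular oscillation and its suppression by trigonal anharmonicity -}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the scalar chirality $\chi_n$ of the vibronic levels of a Heisenberg triangle with any half-odd-integer spin, whose sector of total spin $1/2$ is the Jahn-Teller system $E_g\otimes e_g$. Let $h$ be the effective Planck constant of the lattice. For every confining potential, each level in an energy window above the conical intersection is proved to obey $|\chi_n|\le C\sqrt h$. For isotropic potentials we derive the amplitude and phase of $\chi_n$ with an error bound. The formula attains this bound and explains the regular oscillation found numerically by Washimiya. The sum of $\chi_n^2$ over the window is then of exact order $h^{-1/2}$. We prove that it drops to $o(h^{-1/2})$ under a trigonal anharmonicity of any nonzero strength, including that of the Toda triangle. The cause is that classical orbits cease to refocus on the intersection. No assumption of chaos is needed.
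\end{abstract}

\maketitle

A triangle of antiferromagnetically coupled spins is the smallest magnet that can carry the scalar chirality $\hat\chi={\bf S}_1\cdot({\bf S}_2\times{\bf S}_3)$. Yamasaki, Natsume, Terai and Nakamura~\cite{Y1} showed that for spin $1/2$, with exchange depending on the bond lengths, it is the $E_g\otimes e_g$ Jahn-Teller system~\cite{LH}, and that $\hat\chi$ is the electronic angular momentum. They thereby transferred two numerical findings to the magnet. In a harmonic lattice $\langle\hat\chi\rangle$ oscillates regularly with energy~\cite{W}. A trigonal anharmonicity suppresses the oscillation, which was read as a sign of quantum chaos~\cite{Y1,Y2}. Neither finding was derived, and Ref.~\cite{Y2} records the origin of the oscillation as unexplained.

The same expectation value is Ham's reduction factor~\cite{Ham}. It has been analysed for low-lying levels at strong coupling~\cite{OP,RPG}, excited levels have been treated approximately~\cite{BOO}, and the level ordering of the linear model was proved recently~\cite{Iw}. There are rigorous theories of a single passage through a conical intersection~\cite{LZ} and of the resonances of an unconfined cone~\cite{FLN}. An oscillation like Eq.~(\ref{wash}) below is known for the eigenvalues of the one-mode Rabi model~\cite{BZ}. We know of no proved law for the chirality of highly excited Jahn-Teller levels, with or without anharmonicity.

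In this Letter we prove three such laws: a universal envelope (A), a formula for the oscillation (B), and the suppression by anharmonicity (C).

Consider three spins of length $s=1/2,3/2,\ldots$ with the couplings of Ref.~\cite{Y1},
\begin{equation}
J_A{\bf S}_1\cdot{\bf S}_2+J_B{\bf S}_2\cdot{\bf S}_3+J_C{\bf S}_3\cdot{\bf S}_1,
\qquad J_X=J(1+\alpha\, e_X\cdot Q).
\end{equation}
Here $Q=(Q_1,Q_2)$ are the $e_g$ modes, $e_B=(-1,0)$, $e_{A,C}=(1/2,\mp\sqrt3/2)$, and $J\alpha>0$. Fix the total spin to be $1/2$, and fix its $z$ component. Any two spins then couple to $s\pm1/2$. The space is therefore two-dimensional, and each bond operator has two eigenvalues separated by $s+1/2$.

The three bond operators have a constant sum, so their traceless parts are Pauli vectors of equal length that add up to zero. In a suitable basis they equal $(2s+1)\,e_X\cdot\sigma/4$, with $\sigma=(\sigma_1,\sigma_2)$. We use the known identity $\hat\chi=i[{\bf S}_1\cdot{\bf S}_2,{\bf S}_2\cdot{\bf S}_3]$~\cite{LL}, add the lattice energy and drop a constant. This gives
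\begin{equation}
H=\tfrac12P^2+V(Q)+k\,Q\cdot\sigma,\qquad
k=\tfrac38(2s+1)J\alpha,\qquad
\hat\chi=\tfrac{\sqrt3}{16}(2s+1)^2\sigma_3 ,
\label{H}
\end{equation}
with $P=-ih\nabla$. The correspondence thus holds for every half-odd-integer spin. Small $h$ means heavy ions.

We assume that $V$ is smooth, $V(0)=0$, $V(Q)/|Q|\to\infty$ at infinity, and $0<k\le k_0$. The energy window $I\subset(0,\infty)$ is a fixed compact interval of positive length. For any orthonormal eigenbasis $H\psi_n=E_n\psi_n$ put
\begin{equation}
\chi_n=\langle\psi_n|\sigma_3|\psi_n\rangle,\qquad
D=\sum_{E_n\in I}\chi_n^2,\qquad \ell=\sqrt{h/k}.
\end{equation}
Throughout, $h$ is small and $C$ denotes constants depending only on $V$, $I$ and $k_0$.

\medskip
\noindent{\bf (A)} {\it Every eigenstate with $E_n\in I$ satisfies $|\chi_n|\le C\ell$. Moreover $D\le C\ell^3/h^2$. For fixed $k$ these bounds are $O(h^{1/2})$ and $O(h^{-1/2})$.}
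\medskip

We first show that a state cannot accumulate at $Q=0$. Take a smooth nonincreasing $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and write $\zeta_R=\zeta(|Q|/R)$. Let $I'\subset(0,\infty)$ be a slightly larger window, with lower end $E_0$. Let $\psi$ belong to its spectral subspace, so that $\|P\psi\|\le C\|\psi\|$.

On this subspace $[H,\zeta_R]$ has norm at most $Ch/R$ for $R\ge h$. By the Davis-Kahan inequality~\cite{DK}, the part of $\zeta_R\psi$ with energy below $E_0/2$ has norm at most $Ch\|\psi\|/R$. Hence
\[
\langle\zeta_R\psi|H|\zeta_R\psi\rangle\ge\tfrac12E_0\|\zeta_R\psi\|^2-Ch^2R^{-2}\|\psi\|^2 .
\]
For $R$ below a fixed $r_0$ the potential is smaller than $E_0/4$ on the support of $\zeta_R$. The kinetic energy must supply the rest, so
\begin{equation}
\|\zeta_R\psi\|^2\le C\|\zeta_RP\psi\|^2+Ch^2R^{-2}\|\psi\|^2 .
\label{kin}
\end{equation}

The right side is controlled by a Morawetz multiplier~\cite{Mor}. For $h^{2/3}/2\le R\le\delta/2\le r_0$ set $a=(R^2+|Q|^2)^{1/2}$, $X=\zeta_\delta\nabla a$ and $G=(P\cdot X+X\cdot P)/2$. Then
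\begin{equation}
\frac ih[H,G]=\frac12\sum_{p,q}P_p(\partial_pX_q+\partial_qX_p)P_q-\frac{h^2}4\Delta\,{\rm div}X-X\cdot(\nabla V+k\sigma).
\label{comm}
\end{equation}
The Hessian of $a$ is positive, and is at least $1/(12R)$ on $|Q|\le2R$. Also $|\Delta^2a|\le C/R^3$ and $|\langle G\rangle|\le C\|\psi\|^2$. The last term of (\ref{comm}) and all terms with a derivative of $\zeta_\delta$ are bounded by $C_\delta(\|\zeta_{2\delta}P\psi\|^2+\|\zeta_{2\delta}\psi\|^2)$. One integration by parts bounds this by $C_\delta\|\psi\|\,\|\zeta_{2\delta}\psi\|$.

Integrating (\ref{comm}) along $\psi(t)=e^{-itH/h}\psi$ and using (\ref{kin}), we obtain
\begin{equation}
\frac1R\int_{t_1}^{t_2}\|\zeta_R\psi(t)\|^2dt\le
C\Big[1+(t_2-t_1)\frac{h^2}{R^3}\Big]\|\psi\|^2
+C_\delta\|\psi\|\int_{t_1}^{t_2}\|\zeta_{2\delta}\psi(t)\|\,dt .
\label{mor}
\end{equation}
For an eigenstate this gives
\begin{equation}
m_n(R):=\|\zeta_R\psi_n\|^2\le CR\qquad(R\ge h^{2/3}/2),
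\label{mass}
\end{equation}
the case $R\ge r_0$ being trivial.

Next we show that the chirality resides near $Q=0$. Put $B=(1-\zeta_R)(Q_1\sigma_2-Q_2\sigma_1)/|Q|^2$. Then $[Q\cdot\sigma,B]=2i(1-\zeta_R)\sigma_3$, and $\langle[H,B]\rangle_n=0$ reads
\[
2k\langle(1-\zeta_R)\sigma_3\rangle_n=h\,{\rm Re}\langle P\psi_n|(\nabla B)\psi_n\rangle .
\]
Here $|\nabla B|\le Cw$, with $w=(R^2+|Q|^2)^{-1}$. Pairing the eigenvalue equation with $w\psi_n$ gives $\int w|P\psi_n|^2\le C\langle w\rangle_n$, because $h^2|\Delta w|\le Cw$ and $V-k|Q|\ge-C$. A dyadic sum of (\ref{mass}) gives $\langle w\rangle_n\le C/R$. Therefore
\begin{equation}
|\chi_n-\langle\zeta_R\sigma_3\rangle_n|\le C\ell^2\langle w\rangle_n\le C\ell^2/R .
\label{tail}
\end{equation}
The choice $R=\ell$ yields $|\chi_n|\le C\sum_{l\ge0}4^{-l}m_n(2^l\ell)\le C\ell$.

By the Trotter formula, the kernel of $e^{-H}$ is bounded by a constant times the free heat kernel. Thus $\sum_{E_n\in I}m_n(R)\le CR^2/h^2$. Write $\|m(R)\|_2^2=\sum_{E_n\in I}m_n(R)^2$. With (\ref{mass}) we find
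\begin{equation}
\sqrt D\le C\sum_{l\ge0}4^{-l}\|m(2^l\ell)\|_2,\qquad
\|m(R)\|_2\le CR^{3/2}/h .
\label{series}
\end{equation}
The $l$-th term is at most $C2^{-l/2}\ell^{3/2}/h$, which proves (A).

We turn to the regular oscillation. Let $V=V(r)$, $r=|Q|$, be convex and analytic. The half-integer angular momentum $j$ is then conserved. Reflection reverses both $j$ and $\chi$, so we take $j>0$. For the two sheets $V\pm kr$ define
\[
p_\pm(r)=\sqrt{2(E-V\mp kr)-h^2j^2/r^2},\qquad S_\pm=\int_{a_\pm}^{b_\pm}p_\pm\,dr ,
\]
where $a_\pm<b_\pm$ are the two zeros of the concave function $p_\pm^2$. Let $\tau_\pm$ be the time of flight from $r=0$ to $b_\pm$ at $j=0$. Put $\tau=\tau_++\tau_-$, $v=\sqrt{2E}$ and $\mu=j\sqrt h$.

\medskip
\noindent{\bf (B)} {\it If $\mu$ and $\ell$ are small, every level $E\in I$ of angular momentum $j$ has}
\begin{equation}
\chi=\frac{\ell}{\tau}\sqrt{\frac\pi v}\left[\cos\Big(\frac{2S_+}h-\frac\pi4\Big)+O\big(\mu^{1/3}+\ell^{1/3}\big)\right].
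\label{law}
\end{equation}
{\it For fixed $k$ there is $c>0$ such that at least $ch^{-3/2}$ levels of definite $j$ in $I$ have $|\chi_n|\ge c\sqrt h$. Both bounds in (A) are therefore sharp.}
\medskip

In polar coordinates $(r,\vartheta)$, write the two components of the state as $(2\pi r)^{-1/2}u_{1,2}(r)e^{i(j\mp1/2)\vartheta}$ with real $u_{1,2}$. The combinations $u_\pm=(u_1\pm u_2)/\sqrt2$ obey
\begin{equation}
h^2u_\pm''+p_\pm^2u_\pm=-\frac{h^2j}{r^2}u_\mp,\qquad \chi=2\int_0^\infty u_+u_-\,dr .
\label{rad}
\end{equation}
We match solutions at $\rho=(h^2j)^{1/3}$. Put $\eta=\mu^{2/3}=hj/\rho=\rho^2/h$, and note that $\rho+h^{1/3}\le C\eta$. The bound (\ref{mass}) applies at all radii $R\ge\rho$.

Outside $\rho$ we treat the right side of (\ref{rad}) as a source. Beyond a fixed radius larger than $b_\pm$, $u$ is exponentially small. Up to that radius, the homogeneous equation has the uniform Liouville-Green and Airy solutions~\cite{Olver}. They are bounded by $C(|p_\pm|^{1/2}+h^{1/6})^{-1}$, times the decaying or growing exponential in the forbidden region. This envelope is bounded in $L^2$.

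In the variation-of-constants formula, integrate the coefficient of the growing solution inward and the other coefficient outward. By (\ref{mass}), summed over dyadic intervals, the source contributes $O(hj/\rho)=O(\eta)$ times the envelope. Thus $u_\pm$ is a constant $c_\pm$ times the decaying solution, up to $O(\eta)$ in $L^2(\rho,\infty)$. For $r$ between $\rho$ and a small fixed radius,
\begin{equation}
u_\pm=c_\pm p_\pm^{-1/2}\cos(\Theta_\pm-\varphi_\pm)+O(\eta),\qquad
\Theta_\pm=\frac1h\int_{a_\pm}^rp_\pm,\quad \varphi_\pm=\frac{S_\pm}h-\frac\pi4 ,
\label{wkb}
\end{equation}
and the corresponding formula holds for $hu_\pm'$. Normalization gives $c_+^2\tau_++c_-^2\tau_-=2+O(\eta)$.

Inside $\rho$ we compare $u_{1,2}$ with the free regular solutions $\Phi_{1,2}=\sqrt{\pi x/2}\,J_{j\mp1/2}(x)$, where $x=vr/h$. At $r=\rho$, Debye's expansion~\cite{Olver} gives, together with the first derivatives in $x$,
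\[
\Phi_1=\cos\Theta+O(\eta),\quad\Phi_2=\sin\Theta+O(\eta),\qquad
\Theta=\sqrt{x^2-j^2}-j\arccos(j/x).
\]
Lommel's integral then gives $\int_0^\rho\Phi_i^2\,dr\le C\rho$. Since $|V|+kr\le C\rho$ for $r\le\rho$, Green's identity and (\ref{mass}) yield
\[
h(\Phi_iu_i'-\Phi_i'u_i)(\rho)=O(\rho^2/h)=O(\eta).
\]
Also $\Theta_\pm(\rho)=\Theta+O(\eta)$, because the potential changes $v^2$ by $O(\rho)$ on this interval. Up to $O(\eta)$, therefore, $u_1$ has no $\sin\Theta$ part and $u_2$ has no $\cos\Theta$ part. In terms of (\ref{wkb}) this says $c_-e^{i\varphi_-}=c_+e^{-i\varphi_+}+O(\eta)$. Consequently
\begin{equation}
c_+^2=2/\tau+O(\eta),\qquad S_++S_-=\pi h\,[N+\tfrac12+O(\eta)]
\label{bs}
\end{equation}
for some integer $N$. So far nothing required $\ell$ to be small, or $k$ to be nonzero.

Now put $\epsilon=\mu^{1/3}+\ell^{1/3}$ and use (\ref{tail}) with $R=\ell/\epsilon$. The tail and the disc $r<\rho$ each contribute $O(\epsilon\ell)$ to $\chi$. For $\rho\le r\le2R$ we have $p_--p_+=4kr/(p_++p_-)$ and $p_++p_-=2v+O(r^2+h^2j^2/r^2)$. Hence
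\[
\Theta_--\Theta_+=\frac{r^2}{v\ell^2}+O\Big(\eta+\frac{R^4}{\ell^2}+k\mu^2\ln\frac{2R}\rho\Big)=\frac{r^2}{v\ell^2}+O(\epsilon^2),
\]
and
\[
2u_+u_-=\frac2{\tau v}\Big[\cos\Big(\frac{r^2}{v\ell^2}+2\varphi_+\Big)+\cos(\Theta_++\Theta_-)\Big]+O(\epsilon^2).
\]
Integrate against $\zeta_R$. The remainder gives $O(\epsilon^2R)=O(\epsilon\ell)$, and the rapidly oscillating second cosine gives $O(h)$. The first cosine gives the Fresnel integral $\frac12\ell\sqrt{\pi v}\cos(2\varphi_++\pi/4)+O(\epsilon\ell)$. This proves (\ref{law}).

To count levels, fix $k$ and let $j\le\mu_0h^{-1/2}$ with $\mu_0$ small. Two eigenfunctions with the same $N$ would agree up to sign and $O(\eta)$, so each $N$ occurs at most once. Weyl's law for the radial system gives $(1+o(1))(\pi h)^{-1}\int\tau\,dE$ levels in a window, uniformly as $hj\to0$. Thus all but $o(1/h)$ of the integers allowed by (\ref{bs}) occur.

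From $N$ to $N+1$ the phase in (\ref{law}) advances by $2\pi\tau_+/\tau+O(\eta)+o(1)$. The functions $\tau_\pm(E)$ are analytic. They are not identical, since only $\tau_+$ vanishes as $E\to0$. On some subinterval of $I$ the advance therefore stays away from multiples of $\pi$, and one of any two consecutive cosines is bounded away from zero. For small $\mu_0$ that cosine exceeds the error term. This gives $c/h$ levels with $|\chi|\ge c\sqrt h$ for each $j$, and summing over $j$ completes (B).

Equation (\ref{law}) contains Washimiya's oscillation. Take the harmonic model with $\hbar=\omega=1$, fixed coupling $g>0$ and fixed $j$, and number its levels $n=0,1,\ldots$. Rescaling brings it to the form (\ref{H}) with $V=r^2/2$, $h=1/n$ and $k=g\sqrt h$. Then $\tau=\pi$, and
\[
\frac{S_++S_-}{\pi h}=\frac Eh+\frac{g^2}2-j+O(n^{-1/3}),\qquad
\frac{S_--S_+}h=2g\sqrt{2n}+O(n^{-1/3}).
\]
The integer in (\ref{bs}) is $N=n$ at $g=0$, and it stays so by continuity in $g$. Hence
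\begin{equation}
\chi_n=\frac{(-1)^n}{\sqrt{\pi g}\,(2n)^{1/4}}\left[\cos\Big(2g\sqrt{2n}-\frac\pi4\Big)+O(n^{-1/12})\right].
\label{wash}
\end{equation}
The oscillation is the interference, near the intersection, between the waves returning on the upper and on the lower sheet.

Finally we include the trigonal anharmonicity.

\medskip
\noindent{\bf (C)} {\it Fix $k>0$. Let $V$ be real analytic and even in $Q_2$, and let $V(r,0)\ne V(-r,0)$ for all $r>0$. Then $D=o(h^{-1/2})$. In particular, for every $c>0$ only $o(h^{-3/2})$ levels in $I$ have $|\chi_n|\ge c\sqrt h$.}
\medskip

The hypothesis holds for the confined trigonal potential
\[
V=\tfrac12|Q|^2-\tfrac\gamma3(Q_1^3-3Q_1Q_2^2)+\beta|Q|^4,\qquad\beta>0,
\]
with any $\gamma\ne0$, whereas for $\gamma=0$ (B) applies. It also holds for the untruncated Toda triangle, a sum over the three bonds of $(c/d)(e^{-dx}-1)+cx$ with $x=e_X\cdot Q$ and $cd>0$. There $V(r,0)-V(-r,0)=(4c/d)\sinh(dr/2)[\cosh(dr/2)-1]$.

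The proof rests on a classical fact. The idea that returning orbits govern eigenfunctions at a point is taken from Sogge and Zelditch~\cite{SZ}, who treated smooth metrics.

\medskip
\noindent{\it No refocusing. Let $U=V+\tilde k|Q|$ with $\tilde k=\pm k$, and let $E>0$ be a regular value of $U$ on $Q\neq0$. Only countably many orbits of $P^2/2+U$ that leave the origin with energy $E$ ever return to it.}
\medskip

We begin with the passage near the tip of the cone. Let $Q_\theta(t)$ cross the origin at $t=0$ with velocity $v\,{\bf n}$, ${\bf n}=(\cos\theta,\sin\theta)$, staying on the same sheet. It is analytic in $(\theta,t)$ for small $t\ge0$, and likewise for $t\le0$, because $Q_\theta/t$ is the fixed point of a contraction on holomorphic functions. Cut the energy surface by a small circle $|Q|={\rm const}$. On its incoming and outgoing parts choose local analytic coordinates $(\theta,L)$ with $dL\wedge d\theta=dP\wedge dQ$, in which $Q_\theta$ is the point $(\theta,0)$. We claim that the passage is
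\begin{equation}
(\theta,L)\mapsto\Big(\theta+c_0L\ln\frac1{|L|}+O(L),\ L+O(L^2\ln^2|L|)\Big),\qquad c_0=\frac{2\tilde k}{v^3}.
\label{twist}
\end{equation}

Take an orbit whose closest approach is $Q(0)=-b\,{\bf n}^\perp$, with velocity along ${\bf n}$. Put $d=Q-Q_\theta$ and $\Lambda=\ln(1/|b|)$, and let $0\le t\le t_0$ with $t_0$ small. Since $|\ddot d|\le C\min(1,|d|/t)$, Gronwall's inequality gives $\dot d=O(b\Lambda)$ and $|d|\le C|b|(1+t\Lambda)$. For $t\ge|b|$,
\[
\ddot d=Ad+O(d^2/t^2),\qquad A=-\nabla^2U(Q_\theta)=-\frac{\tilde k}{vt}\,{\bf n}^\perp\otimes{\bf n}^\perp+O(1).
\]
The field $Y=\partial_\theta Q_\theta=vt\,{\bf n}^\perp+O(t^2)$ solves $\ddot Y=AY$. The pairing $\dot d\cdot Y-d\cdot\dot Y$ equals $vb$ at $t=0$. Its derivative is $O(b)$ for $t\le|b|$ and $O(d^2/t)$ afterwards. At $t_0$ it equals $L_{\rm out}$ up to terms quadratic in $(d,\dot d)$. Thus $L_{\rm out}=vb+O(b^2\Lambda^2)$.

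For the angle put $Z=d+b\,{\bf n}^\perp-\tilde kb\Lambda Y/v^2$. At $t=|b|$ we have $Z=O(b^2\Lambda)$ and $\dot Z=-\tilde kb\Lambda{\bf n}^\perp/v+O(b)$. Afterwards
\[
\ddot Z=AZ+\frac{\tilde kb}{vt}\,{\bf n}^\perp+O(|b|+d^2/t^2).
\]
On integration the terms in $\Lambda$ cancel, leaving $|\dot Z(t)|\le C|b|(1+|\ln t|)+C\int_{|b|}^t|Z(t')|\,dt'/t'$. Hence $Z$ and $\dot Z$ are $O(b)$ at $t_0$, and $\theta_{\rm out}=\theta+\tilde kb\Lambda/v^2+O(b)$. Time reversal gives the same estimate for $L_{\rm in}$ and the opposite shift for $\theta_{\rm in}$. This proves (\ref{twist}).

Near a returning direction, the incoming $L$ at the first return is analytic in the initial angle. Either its zero is isolated, or a whole arc of directions returns with a continuous first-return time. Isolated pairs of angle and return time are countable, so we need only exclude arcs.

Suppose there is a maximal such arc. The action $\int P^2dt$ up to the return is constant on it, since the end points and the energy are fixed. The arc cannot be the full circle. The orbits $\theta=0,\pi$ stay on the mirror line, and their actions $2\int\sqrt{2(E-U(\pm r,0))}\,dr$ differ by hypothesis. So the arc has an end point $\theta_0$.

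The energy surface contains no equilibrium, so bounded action implies bounded return time. Let the return times tend to $T_*$ along a sequence $x=|\theta-\theta_0|\to0$. The orbit $\theta_0$, continued straight through the origin, is at the origin at time $T_*$. Let it make $m$ earlier visits. If $m=0$, analyticity extends the arc beyond $\theta_0$, so $m\ge1$.

Let $z_i=(\theta_i,L_i)$ be the incoming data of the neighbouring orbit at the $i$-th visit, measured from those of the orbit $\theta_0$. Then
\begin{equation}
L_1,\ldots,L_m\ne0,\qquad L_{m+1}=0 .
\label{ret}
\end{equation}
Between visits the flow acts by analytic area-preserving maps. Let $\bar z_i(x)$ be obtained by composing these maps alone, omitting (\ref{twist}). It is analytic in $x$, with $\bar z_i'(0)\ne0$ and $\bar z_1=z_1$. Let $\nu\ge1$ be the lowest order of vanishing among $\bar L_1,\ldots,\bar L_m$. Write $\bar L_i=\beta_ix^\nu+\cdots$ and $\lambda=\ln(1/x)$.

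First let $\nu=1$, and take the first $i$ with $\beta_i\ne0$. Earlier passages change the data only by $x^2$ times powers of $\lambda$. Just after the $i$-th passage, therefore, $|\theta|$ lies between a positive multiple of $x\lambda$ and $x$ times a power of $\lambda$. Also $c_0\lambda L/\theta$ lies in a compact subset of $(0,\infty)$. These two properties persist, as we now check. Let $(M_{pq})$ be the linear part of the next analytic map; the nonlinear terms are negligible.

If $M_{21}\ne0$, the new $L$ is $M_{21}\theta(1+o(1))$, and after the next passage $c_0\lambda L/\theta\to1$. If $M_{21}=0$, the map multiplies $L/\theta$ by $M_{11}^{-2}(1+o(1))$, which is positive. The next passage then adds to $\theta$ a term of the same sign and comparable size. In both cases the new $L$ is nonzero. By induction $L_{m+1}\ne0$, contradicting (\ref{ret}).

Now let $\nu\ge2$, so that $\bar\theta_i'(0)\ne0$ for $i\le m$. Consider
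\[
\omega_i=\bar\theta_i'\,(L_i-\bar L_i)-\bar L_i'\,(\theta_i-\bar\theta_i),\qquad\omega_1=0 .
\]
We show inductively that $z_i-\bar z_i=O(x^\nu\lambda)$ and $\omega_i=O(x^{2\nu-1}\lambda)$. These estimates imply $L_i=\beta_ix^\nu+o(x^\nu)$. By (\ref{twist}), the $i$-th passage then shifts $\theta$ by $c_0\nu\beta_ix^\nu\lambda+o(x^\nu\lambda)$ and $L$ by $O(x^{2\nu}\lambda^2)$. The next map preserves area, so it changes $\omega$ only by $O(x^{2\nu}\lambda^2)$. This closes the induction and gives
\begin{equation}
\omega_{m+1}=-c_0\nu^2\Big(\sum_{i\le m}\beta_i^2\Big)x^{2\nu-1}\lambda\,(1+o(1)).
\label{om}
\end{equation}
All passages contribute with the same sign, so the coefficient is nonzero.

Since $L_{m+1}=0$, we have $\bar L_{m+1}=O(x^\nu\lambda)$. This analytic function thus vanishes to order at least $\nu$, and $\bar\theta'_{m+1}(0)\ne0$. Equation (\ref{om}) raises the order to at least $2\nu-1$, which makes the second term of $\omega_{m+1}$ negligible. Then (\ref{om}) says that $\bar L_{m+1}$ is asymptotic to a nonzero multiple of $x^{2\nu-1}\ln(1/x)$. No analytic function behaves in this way. This proves the absence of refocusing.

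We now deduce (C). By (\ref{series}) and dominated convergence, it suffices to show $\|m(R)\|_2^2=o(h^{-1/2})$ for $R=M\sqrt h$ with $M$ fixed. We use time averaging, as in bounds on the quantum variance~\cite{Ze}. Take a smooth $f$ supported inside $I'$ with $f=1$ on $I$, and put $K=f(H)^2\zeta_R$. The numbers $m_n(R)$ are diagonal elements of the average of $f(H)\zeta_R^2f(H)$ over any time $T>1$. Bounding them by the Hilbert-Schmidt norm of that average gives
\begin{equation}
\|m(R)\|_2^2\le\frac2T\int_0^T\|\zeta_Re^{-itH/h}K\|_{\rm HS}^2\,dt .
\label{avg}
\end{equation}

For continuous $F$ of compact support,
\[
\|[F(H)-F(P^2/2)]\zeta_R\|_{\rm HS}=o(R/h).
\]
For the functions $e^{-tE}$ this follows from the Feynman-Kac formula and dominated convergence, since the potential is bounded below and vanishes at $Q=0$. For general $F$, approximate $e^EF(E)$ uniformly by polynomials in $e^{-E}$, and use $\|e^{-H}\zeta_R\|_{\rm HS}\le CR/h$.

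Consider the initial momenta whose orbits from the origin do not return up to time $T$ on either sheet. They form an open set. It has full measure, by the absence of refocusing and the theorems of Sard and Fubini. Choose a smooth $\xi(P)$ with compact support in this set, $0\le\xi\le1$, such that $\int f(P^2/2)^4(1-\xi)^2dP\le1/T$.

Split $K=K_1+K_2$ with $K_1=K\xi(P)$. Commuting $\xi(P)$ with $\zeta_R$ costs a relative error $O(h/R)$. Hence
\[
K_1=f(P^2/2)^2\xi(P)\zeta_R+o(R/h),\qquad
\|K_2\|_{\rm HS}^2\le(C/T+o(1))R^2/h^2 ,
\]
the first relation holding in Hilbert-Schmidt norm.

Both $K_i$ have range in the spectral subspace of $I'$. So (\ref{mor}) applies to their columns, and by the Cauchy-Schwarz inequality it holds with Hilbert-Schmidt norms. With a fixed $\delta$, it bounds two contributions to the integral in (\ref{avg}) by $(C+o(1))R^3/h^2$, with $C$ independent of $T$. These are the contribution of $K_2$ on $[0,T]$ and that of $K_1$ on $[0,1]$.

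For $K_1$ on $[1,T]$, pass to a subsequence. Let $W_t$ be the Wigner measure of $(h/R)^2K_1K_1^*$ evolved for time $t$, traced over the two components. Initially it is supported on $Q=0$, $P\in{\rm supp}\,\xi$. Commutators of $H$ with scalar test operators show that $W_t$ solves a continuity equation with $\dot Q=P$ and a locally bounded force. At a small time $t'$ it is therefore supported where $Q=t'P_0+O(t'^2)$ and $P=P_0+O(t')$, for some $P_0\in{\rm supp}\,\xi$.

An orbit started there, on either sheet, differs from the orbit leaving the origin with momentum $P_0$ by $O(t't)$. This follows from $|\ddot d|\le C|d|/t$ at short times and from continuous dependence afterwards. If $t'$ is small, these orbits avoid the origin on $[t',T]$, and on $[1,T]$ they keep a distance larger than some $4\delta>0$.

Wherever the two eigenvalues of the symbol are distinct, the weight of each sheet in a Wigner measure is transported by the Hamiltonian flow of that sheet~\cite{GMMP}. By conservation of mass, $W_t$ vanishes on $|Q|\le4\delta$ for $1\le t\le T$. Thus $\|\zeta_{2\delta}e^{-itH/h}K_1\|_{\rm HS}=o(R/h)$ there. With this $\delta$ the last term of (\ref{mor}) is negligible, and this contribution is also at most $(C+o(1))R^3/h^2$.

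Altogether (\ref{avg}) gives $\limsup_{h\to0}\sqrt h\,\|m(R)\|_2^2\le CM^3/T$. Since $T$ is arbitrary, (C) follows.

In conclusion, for every half-odd-integer spin and every confining potential, the chirality of a level above the intersection is $O(\sqrt{h/k})$. An isotropic lattice attains this envelope with the oscillation (\ref{law}). Any trigonal anharmonicity of the above form lowers $\sum\chi_n^2$ below the isotropic order $h^{-1/2}$. The proof uses only the loss of refocusing and applies however weak the anharmonicity is, so this suppression is not in itself a test for chaos. Statement (C) is a limit at fixed $k$ and fixed anharmonicity. It gives no rate, and it leaves open whether a few exceptional levels keep a chirality of order $\sqrt h$.

\end{document}
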